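\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{remar}[prop]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\Zp}{\mathbb Z_p}
\newcommand{\OO}{\mathcal O}
\newcommand{\Eins}{\mathbf 1}
\newcommand{\mm}{\mathfrak m}
\newcommand{\pp}{\mathfrak p}
\newcommand{\qq}{\mathfrak q}
\newcommand{\cont}{\mathrm{cont}}
\newcommand{\univ}{\mathrm{univ}}
\newcommand{\ver}{\mathrm{ver}}
\newcommand{\ps}{\mathrm{ps}}
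\newcommand{\op}{\mathrm{op}}
\newcommand{\wt}{\mathbf w}
\newcommand{\smat}[4]{\bigl(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\bigr)}

\title{On generic Cayley--Hamilton algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Pa\v{s}k\={u}nas' description of the Cayley--Hamilton algebra and the deformation rings attached to a generic pair of mod $p$ characters of $\Gal(\overline{\mathbb Q}_p/\Qp)$. The algebra is shown to be free of rank $4$ by one lifting argument, which is the same for all $p$ and uses no knowledge of any deformation ring. The application to the Breuil--M\'ezard conjecture then follows by localization.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be any prime and let $G=\Gal(\overline{\mathbb Q}_p/\Qp)$. Fix a finite extension $L/\Qp$, with integers $\OO$, uniformizer $\varpi$ and residue field $k$, and write $\omega$ for the mod $p$ cyclotomic character. Let $\chi_1,\chi_2:G\to k^\times$ be continuous characters whose ratio $\chi:=\chi_1\chi_2^{-1}$ is none of $\Eins,\omega,\omega^{-1}$. Up to isomorphism there is one non-split representation of each of the shapes
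$$\rho_1=\begin{pmatrix}\chi_1&*\\0&\chi_2\end{pmatrix},\qquad \rho_2=\begin{pmatrix}\chi_1&0\\ *&\chi_2\end{pmatrix}.$$
Let $\rho_i^{\univ}$ be the universal deformation of $\rho_i$, defined over $R_i$. Let $(t,d)$ be the universal deformation of the determinant $(\chi_1+\chi_2,\chi_1\chi_2)$ in the sense of Chenevier \cite{che_det}, defined over $R=R^{\ps}$. Its Cayley--Hamilton algebra is
$$E:=R[[G]]\big/\,\overline{(g^2-t(g)g+d(g): g\in G)}.$$

This note gives a simpler proof of the following results of Pa\v{s}k\={u}nas \cite{pas}. The algebra $E$ is free of rank $4$ over $R$, of the form
$$E=\begin{pmatrix}Re_1&R\Phi_{12}\\R\Phi_{21}&Re_2\end{pmatrix},\qquad \Phi_{12}\Phi_{21}=ce_1,\quad \Phi_{21}\Phi_{12}=ce_2,$$
where $c$ is a regular element generating the reducibility ideal. Trace and determinant identify $R$ with both $R_1$ and $R_2$. These statements are proved in \S\ref{sec_CH}. There is an isomorphism
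$$\End^{\cont}_{\OO[[G]]}(\rho_1^{\univ}\oplus\rho_2^{\univ})\cong E^{\op},$$
and the centre of this ring is $R$, see Theorem \ref{endo}. The versal deformation ring of $\chi_1\oplus\chi_2$ is
$$R^{\ver}=R[[x,y]]/(xy-c),$$
see Theorem \ref{versal}. For odd $p$ these results go back to \cite[App.~B]{cmf} and to Hu--Tan \cite{hu_tan}, where they rest on B\"ockle's explicit universal deformations \cite{boeckle}.

The difficulty is to show that the off-diagonal parts of $E$ are free. In \cite{pas} this is deduced from the isomorphisms $R\cong R_i$, which are obtained by comparing tangent spaces. For $p>2$ they are quoted from \cite{cmf}. For $p=2$ they require a version of Bella\"iche's exact sequence \cite{bel} for the tangent space of $R$, a cup product computation, and Chenevier's results \cite{che_lieu} on $R_i$. Deo \cite{deo} studies the same question for general profinite groups and odd $p$. He obtains freeness modulo $p$, under hypotheses which include $H^2(G,k)=0$, from the presentation of $R/\varpi$ that Wang-Erickson \cite{we} constructs using $A_\infty$-algebras. In all these arguments one must first learn something about $R$.

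We prove freeness first. Let $M$ be the free $R$-module of rank $4$ with the above multiplication table. The kernel of $M\twoheadrightarrow E$ has square zero and is off-diagonal, so as a $G$-module it is built out of $\chi$ and $\chi^{-1}$. Since $H^2(G,\chi^{\pm1})=0$, the map $G\to E^\times$ lifts to $M^\times$. The lift splits $M\twoheadrightarrow E$, and Nakayama's lemma gives $M=E$. The group $H^2(G,k)$, which is non-zero exactly when $p=2$, never enters. The isomorphisms $R\cong R_i$ and the formula for $R^{\ver}$ can then be read off from the multiplication table. That relations should be governed by $H^2$ is a familiar principle, developed systematically in \cite{we}, but we do not know of an earlier use of this lifting argument.

In \S\ref{sec_pst} and \S\ref{sec_BM} we recover the application made in \cite{pas}, following \cite{hu_tan}: the Breuil--M\'ezard conjecture \cite{bm} for $\chi_1\oplus\chi_2$ follows from the conjecture for $\rho_1$ and $\rho_2$. The proof in \cite{pas} sorts points into three reducibility types, and compares them by constructing lattices and potentially crystalline extensions. We use instead that the versal representation is isomorphic to $\rho_1^{\univ}$ where $y\ne0$, and to $\rho_2^{\univ}$ where $x\neq0$. The resulting identity of cycles, Theorem \ref{cycles}, does not need the reducibility hypothesis of \cite[Thm.~7.1]{pas}.

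No result of \cite{pas} is used. Up to the end of \S\ref{sec_ver} the inputs are the existence of the universal rings, local class field theory, and Tate's duality and Euler characteristic formula. Standard or borrowed arguments are credited where they occur, and are given in full.

\section{Notation}

By local duality and the Euler characteristic formula, the hypothesis on $\chi$ gives
\begin{equation}\label{coh}
\dim_kH^1(G,\chi^{\pm1})=1,\qquad H^2(G,\chi^{\pm1})=0.
\end{equation}

Let $\mathfrak C$ be the category of complete noetherian local $\OO$-algebras $(A,\mm_A)$ with residue field $k$. For $A\in\mathfrak C$, let $D^{\ps}(A)$ consist of the pairs of continuous functions $t,d:G\to A$ lifting $(\chi_1+\chi_2,\chi_1\chi_2)$, such that $d$ is a character and
\begin{equation}\label{pseudo}
t(1)=2,\qquad t(gh)=t(hg),\qquad t(g)t(h)=t(gh)+d(g)t(g^{-1}h).
\end{equation}
This functor is represented by a ring $(R,\mm)\in\mathfrak C$, see \cite[\S3]{che_det}. From now on $(t,d)$ is the universal pair. By universality its values generate $R$ topologically over $\OO$.

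The $R$-algebra $E$ is profinite, and the $R$-span of $G$ is dense in it. The characters $\chi_i$ extend to homomorphisms of $R$-algebras $E\to k$. If $\rho:G\to\GL_2(A)$ is continuous and $(\tr\rho,\det\rho)\in D^{\ps}(A)$, then this pair makes $A$ an $R$-algebra. By the Cayley--Hamilton theorem $\rho$ then extends to a homomorphism of $R$-algebras $\rho:E\to M_2(A)$.

Choose $g_0\in G$ with $\chi(g_0)\ne1$. By Hensel's lemma $X^2-t(g_0)X+d(g_0)=(X-\lambda_1)(X-\lambda_2)$, where $\lambda_i\in R$ lifts $\chi_i(g_0)$. The elements
$$e_1:=\frac{g_0-\lambda_2}{\lambda_1-\lambda_2},\qquad e_2:=1-e_1$$
of $E$ are orthogonal idempotents, $g_0=\lambda_1e_1+\lambda_2e_2$, and $\chi_i(e_j)=\delta_{ij}$. We put $E_{ij}:=e_iEe_j$, so that $E=\bigoplus_{i,j}E_{ij}$.

\section{The Cayley--Hamilton algebra}\label{sec_CH}

The first two lemmas are the $2$-dimensional case of results of Bella\"iche--Chenevier \cite[Thm.~1.4.4, Thm.~1.5.5]{bel_che}. We include proofs valid for every $p$. The involution in the first proof is mentioned in \cite[Rem.~3.11]{pas}.

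\begin{lem}\label{diag}
The function $t$ extends to an $R$-linear map $t:E\to R$ with $t(ab)=t(ba)$. We have $t(e_i)=1$, and $a=t(a)e_i$ for all $a\in E_{ii}$. In particular, $E_{ii}$ is free over $R$ with basis $e_i$.
\end{lem}
\begin{proof}
The continuous linear extension of $t$ to $R[[G]]$ satisfies $t(ab)=t(ba)$. By \eqref{pseudo} it kills $(g^2-t(g)g+d(g))h$ for all $g,h\in G$, so it factors through $E$. From $t(1)=2$ and $t(g_0)=\lambda_1+\lambda_2$ we get $t(e_i)=1$.

For $a\in E$ put $a^*:=t(a)-a$. Then $g^*=d(g)g^{-1}$ for $g\in G$. Hence $(ab)^*=b^*a^*$ holds on $G$, and so on $E$. Since $*$ exchanges $e_1$ and $e_2$, any $a\in E_{ii}$ satisfies $e_ia^*=0$. Thus $a=e_i(a+a^*)=t(a)e_i$.
\end{proof}

\begin{lem}\label{cyclic}
The $R$-modules $E_{12}$ and $E_{21}$ are cyclic and non-zero.
\end{lem}
\begin{proof}
By symmetry it suffices to treat $E_{12}$. If $\ell:E_{12}\to k$ is continuous and $R$-linear, then Lemma \ref{diag} shows that
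$$a\mapsto\begin{pmatrix}\chi_1(a)&\ell(e_1ae_2)\\0&\chi_2(a)\end{pmatrix}$$
is a homomorphism $E\to M_2(k)$. Its restriction to $G$ has a class in $\Ext^1_G(\chi_2,\chi_1)$, which depends linearly on $\ell$. If $\ell\ne0$ then the image of $E$ is not commutative, so the class is non-zero. By \eqref{coh} the space of such $\ell$ has dimension at most $1$, and $E_{12}$ is cyclic by the topological Nakayama lemma. If $E_{12}$ were zero, the line $e_2\rho_1$ would be $G$-stable, and $\rho_1$ would split.
\end{proof}

Choose generators $\Phi_{12}$ of $E_{12}$ and $\Phi_{21}$ of $E_{21}$, and put $c:=t(\Phi_{12}\Phi_{21})=t(\Phi_{21}\Phi_{12})$. By Lemma \ref{diag},
\begin{equation}\label{table}
\Phi_{12}\Phi_{21}=ce_1,\qquad\Phi_{21}\Phi_{12}=ce_2.
\end{equation}
Since $e_1e_2=e_2e_1=0$, the maps $t$, $\chi_1$, $\chi_2$ vanish on $\Phi_{12}$ and $\Phi_{21}$. Applying $\chi_1$ to \eqref{table} shows that $c\in\mm$.

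\begin{thm}\label{free}
The elements $e_1,\Phi_{12},\Phi_{21},e_2$ form an $R$-basis of $E$.
\end{thm}
\begin{proof}
Consider the $R$-algebra
$$M:=\begin{pmatrix}R&Ru\\Ru&R\end{pmatrix}\subset M_2\bigl(R[u]/(u^2-c)\bigr),$$
which is free of rank $4$. By \eqref{table}, sending its evident basis to $e_1,\Phi_{12},\Phi_{21},e_2$ defines a surjection of $R$-algebras $\pi:M\to E$ with $t\circ\pi=\tr$. Its kernel is
$$N=\begin{pmatrix}0&I_{12}u\\I_{21}u&0\end{pmatrix},$$
where $I_{ij}\subset R$ is the annihilator of $\Phi_{ij}$. As $\Phi_{ij}\ne0$, we have $N\subset\mm M$. As $cI_{ij}=0$ by \eqref{table}, the off-diagonal elements of $M$ kill $N$ on both sides. In particular, $N^2=0$.

It also follows that conjugation by $m\in M^\times$ multiplies $I_{12}u$ by $m_{11}(m^{-1})_{22}$ and $I_{21}u$ by $m_{22}(m^{-1})_{11}$. If $\pi(m)$ is the image of $g\in G$, these scalars reduce to $\chi(g)$ and $\chi(g)^{-1}$. Thus each $N_j:=\mm^jN/\mm^{j+1}N$ is, as a $G$-module, a finite direct sum of copies of $\chi$ and $\chi^{-1}$. By \eqref{coh}, $H^2(G,N_j)=0$. There is therefore no obstruction to lifting $G\to E^\times=(M/N)^\times$ successively through the extensions of profinite groups
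$$0\to N_j\to(M/\mm^{j+1}N)^\times\to(M/\mm^jN)^\times\to1,\qquad j\ge0.$$
In the limit we obtain a continuous homomorphism $s:G\to M^\times$ lifting $G\to E^\times$.

Since $\tr s(g)=t(g)$, the Cayley--Hamilton theorem gives
$$s(g)^2-t(g)s(g)+d(g)=d(g)-\det s(g).$$
The left side lies in $N$ and the right side is a scalar matrix, so both vanish. Hence $s$ extends to a homomorphism of $R$-algebras $E\to M$, which is a section of $\pi$. So $N$ is a direct summand of the $R$-module $M$ contained in $\mm M$. This forces $N=\mm N$, and $N=0$.
\end{proof}

\begin{remar}
Apart from the existence of $R$ and the condition $\chi\neq\Eins$, only \eqref{coh} has been used. The choice of $e_1$ is immaterial. Any idempotent $e$ with $\chi_1(e)=1$ and $\chi_2(e)=0$, such as the one used in \cite{pas}, is conjugate to $e_1$ by the unit $ee_1+(1-e)e_2$.
\end{remar}

We now list the representations of $E$, as is done in \cite[\S1.3]{bel_che} and \cite[Lem.~5.1]{pas}. A \emph{triple} over $A\in\mathfrak C$ consists of a morphism $\varphi:R\to A$ and elements $x,y\in A$ with $xy=\varphi(c)$. By Theorem \ref{free} a triple defines a $\varphi$-linear homomorphism $\rho_{\varphi,x,y}:E\to M_2(A)$,
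$$e_1\mapsto\smat1000,\qquad\Phi_{12}\mapsto\smat0y00,\qquad\Phi_{21}\mapsto\smat00x0,\qquad e_2\mapsto\smat0001.$$
Its restriction to $G$ has trace $\varphi\circ t$, and hence, by Cayley--Hamilton, determinant $\varphi\circ d$. We omit $\varphi$ when it is clear. Conjugation by $\smat100\lambda$ replaces $(x,y)$ by $(\lambda x,\lambda^{-1}y)$. Over $k$ we have $\rho_{0,1}\cong\rho_1$, $\rho_{1,0}\cong\rho_2$ and $\rho_{0,0}=\chi_1\oplus\chi_2$.

\begin{lem}\label{triples}
Let $A\in\mathfrak C$.
\begin{itemize}
\item[(i)] Triples over $A$ correspond bijectively to the continuous $\rho:G\to\GL_2(A)$ with $(\tr\rho,\det\rho)\in D^{\ps}(A)$ and $\rho(e_1)=\smat1000$.
\item[(ii)] Let $\bar x,\bar y\in k$ with $\bar x\bar y=0$. Deformations of $\rho_{\bar x,\bar y}$ to $A$ correspond bijectively to the triples with $(x,y)$ lifting $(\bar x,\bar y)$, modulo the action $(x,y)\mapsto(\lambda x,\lambda^{-1}y)$ of $\lambda\in1+\mm_A$.
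\end{itemize}
\end{lem}
\begin{proof}
For (i), the pair $(\tr\rho,\det\rho)$ determines $\varphi$. Since $\Phi_{ij}=e_i\Phi_{ij}e_j$, the matrices $\rho(\Phi_{12})$ and $\rho(\Phi_{21})$ have the displayed shape for unique $y$ and $x$, and \eqref{table} gives $xy=\varphi(c)$.

For (ii), let $\rho$ be a lift and let $v_1,v_2$ be the standard basis of $A^2$. The basis $\rho(e_1)v_1,\rho(e_2)v_2$ is congruent to it modulo $\mm_A$, and puts $\rho$ in the form (i). Two conjugate lifts of this form have the same $\varphi$, and the conjugating matrix is diagonal because it commutes with $\smat1000$.
\end{proof}

\begin{cor}\label{nonsplit}
For $i=1,2$, the map $R\to R_i$ given by trace and determinant is an isomorphism. Moreover, $\rho_1^{\univ}\cong\rho_{c,1}\cong Ee_2$ and $\rho_2^{\univ}\cong\rho_{1,c}\cong Ee_1$.
\end{cor}
\begin{proof}
Each orbit of triples lifting $(0,1)$ has exactly one member with $y=1$, namely $(\varphi,\varphi(c),1)$. So $\rho_{c,1}$ over $R$ is the universal deformation of $\rho_1$. It describes the action of $E$ on $Ee_2$ in the basis $\Phi_{12},e_2$. The case of $\rho_2$ is symmetric.
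\end{proof}

\begin{cor}\label{red}
The ring $R/(c)$ represents pairs of characters $(\psi_1,\psi_2)$ lifting $(\chi_1,\chi_2)$, via $(\psi_1,\psi_2)\mapsto(\psi_1+\psi_2,\psi_1\psi_2)$. In other words, $(c)$ is the reducibility ideal.
\end{cor}
\begin{proof}
Under Lemma \ref{triples}(i), the diagonal representations $\psi_1\oplus\psi_2$ correspond to the triples $(\varphi,0,0)$, that is, to the $\varphi$ which kill $c$.
\end{proof}

It remains to see that $c$ is regular. Now that $R$ is known to be a deformation ring, the usual obstruction theory \cite{mazur} computes it. For $p=2$ this recovers the description of $R_1$ in \cite{che_lieu}. Let $\Gamma$ be the pro-$p$ completion of $\Qp^\times$. It is $\Zp^2$ if $p>2$, and $\mathbb Z_2^2\times\{\pm1\}$ if $p=2$. By class field theory the universal deformation ring of any character $G\to k^\times$ is $\OO[[\Gamma]]$. Let $S$ be this ring for $\chi_1\chi_2$, so that $d$ makes $R$ an $S$-algebra.

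\begin{prop}\label{regular}
We have $R\cong S[[z_1,z_2,z_3]]$, with $(c)=(z_3)$ if $p>2$ and $(c)=(z_3(z_3+2))$ if $p=2$. In particular, $c$ is regular.
\end{prop}
\begin{proof}
Let $\ad=\End_k(\rho_1)$ and let $\ad^0$ be the kernel of the trace. The obstruction to lifting a deformation of $\rho_1$ along a small extension, with prescribed determinant, lies in $H^2(G,\ad^0)$. This group is dual to $\Hom_G(\omega^{-1},\ad/k)$. The endomorphisms which kill the line $\chi_1$ give an exact sequence
$$0\to\rho_1\otimes\chi_2^{-1}\to\ad/k\to\chi^{-1}\to0.$$
Since $\rho_1$ is non-split, a character contained in $\ad/k$ must be $\chi$ or $\chi^{-1}$, and so is not $\omega^{-1}$. Thus $H^2(G,\ad^0)=0$, and $R=R_1$ is a power series ring over $S$ in $h^1(\ad)-h^1(k)$ variables, where $h^i=\dim_kH^i(G,-)$. The modules $\ad$ and $k$ have the same $h^0$, and by this vanishing the same $h^2$. The Euler characteristic formula shows that there are $4-1=3$ variables.

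A pair $(\psi_1,\psi_2)$ amounts to a pair $(\psi_1\psi_2,\psi_1)$, so Corollary \ref{red} gives $R/(c)\cong S[[\Gamma]]$. This ring is $S[[z_1,z_2]]$ if $p>2$, and $S[[z_1,z_2,z_3]]/(z_3^2+2z_3)$ if $p=2$. Lift the $z_i$ to $R$, and put $z_3=c$ if $p>2$. The images of $z_1,z_2,z_3$ in the $3$-dimensional space $\mm/(\mm^2+\mm_SR)$ span it in the first case, and are linearly independent in the second. So in both cases they may be taken as the variables.
\end{proof}

\section{The endomorphism ring and its centre}

Let $E_0$ be the image of $\OO[[G]]$ in $E$. It is a closed subring. When the determinant is fixed one has $E_0=E$, and the endomorphism ring is immediate, see \cite[Rem.~4.5]{pas} and \cite[Prop.~3.1]{pt}. In general the following substitute is enough.

\begin{lem}\label{conductor}
The ring $E_0$ contains $cE$.
\end{lem}
\begin{proof}
If $\mu\in\OO$ lifts $\chi_2(g_0)$, then $(g_0-\mu)^{j!}=(\lambda_1-\mu)^{j!}e_1+(\lambda_2-\mu)^{j!}e_2$ tends to $e_1$. Hence $e_1,e_2\in E_0$. Let $B=E_0\cap E_{12}$. For $b\in B$ and $g\in G$, Lemma \ref{diag} and the defining relations of $E$ give in turn
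$$t(g)b=e_1gb+bge_2\in B,\qquad d(g)b=e_1g\,(t(g)b)-e_1g^2b\in B.$$
The values of $t$ and $d$ generate $R$ topologically, so $B$ is a closed $R$-submodule of $E_{12}$. It contains every $e_1ge_2$, so $B=E_{12}$. Likewise $E_{21}\subset E_0$. Therefore $E_0$ also contains $E_{12}E_{21}=cE_{11}$ and $E_{21}E_{12}=cE_{22}$.
\end{proof}

\begin{thm}\label{endo}
Right multiplication on $E\cong\rho_1^{\univ}\oplus\rho_2^{\univ}$ induces an isomorphism
$$E^{\op}\cong\End^{\cont}_{\OO[[G]]}(\rho_1^{\univ}\oplus\rho_2^{\univ}).$$
The centre of this ring is $R$.
\end{thm}
\begin{proof}
Let $f:E\to E$ be $\OO[[G]]$-linear, and let $a\in E$. Both $c$ and $ca$ lie in $E_0$, so $cf(a)=f(ca)=caf(1)$. Since $E$ is free and $c$ is regular, $f(a)=af(1)$. This proves the first claim. A central element of $E$ commutes with $e_1$, so it has the form $r_1e_1+r_2e_2$. It commutes with $\Phi_{12}$, so $r_1=r_2$.
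\end{proof}

\section{The versal deformation ring}\label{sec_ver}

\begin{thm}\label{versal}
The representation $\rho_{x,y}$ over $R^{\ver}:=R[[x,y]]/(xy-c)$ is a versal deformation of $\chi_1\oplus\chi_2$. More precisely, $h:=\Hom_{\mathfrak C}(R^{\ver},-)$ is a hull of its deformation functor $D$.
\end{thm}
\begin{proof}
The set $h(A)$ consists of the triples with $x,y\in\mm_A$, so $D(A)=h(A)/(1+\mm_A)$ by Lemma \ref{triples}(ii). If $B\to A$ is surjective then so is $1+\mm_B\to1+\mm_A$, and hence so is $h(B)\to h(A)\times_{D(A)}D(B)$. If $\mm_A^2=0$ then the action is trivial, so $h\to D$ is bijective on tangent spaces.
\end{proof}

\begin{remar}
Fixing the determinant is a base change along a map $S\to\OO$. By Proposition \ref{regular} the element $c$ stays regular, so the results above also hold with fixed determinant.
\end{remar}

\begin{remar}
Let $p=2$. After rescaling $\Phi_{12}$ we have
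$$R^{\ver}=S[[z_1,z_2,z_3,x,y]]/(xy-z_3^2-2z_3).$$
The two irreducible components of $\Spec S$ are regular. Over each of them this equation is irreducible, since its initial form is. So the determinant matches the components of $R^{\ver}$ with those of $S$, as in \cite[Rem.~5.3]{pas}.
\end{remar}

\section{Potentially semi-stable quotients}\label{sec_pst}

We identify $R_1$ and $R_2$ with $R$. A \emph{point} of $A\in\mathfrak C$ is a maximal ideal of $A[1/p]$. Its residue field is finite over $L$. The ring $A[1/p]$ is Jacobson, so if $A$ is reduced and $\OO$-flat, an element vanishing at all points is zero.

Fix Hodge--Tate weights $\wt=(a,b)$ with $a<b$, and a representation $\tau:I_{\Qp}\to\GL_2(L)$ of inertia with open kernel. A representation is \emph{of type} $(\wt,\tau)$ if it is potentially semi-stable with weights $\wt$ and inertial type $\tau$. We allow two variants, which we suppress from the notation. The representation may be required to be potentially crystalline, and its determinant may be prescribed. Put $n=1$ if the determinant is prescribed, and $n=2$ otherwise.

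We use the following results of Kisin \cite[Thm.~2.7.6, Cor.~2.7.7, Thm.~3.3.4, Thm.~3.3.8]{kisin_pst}. Each $A\in\{R_1,R_2,R^{\ver}\}$ has a reduced $\OO$-flat quotient $A(\wt,\tau)$, whose points are exactly the points of $A$ of type $(\wt,\tau)$. The ring $R_i(\wt,\tau)$ is zero or equidimensional of dimension $n+1$. (Prescribing a determinant with the correct restriction to inertia imposes one equation. This equation vanishes on no component, because the components are stable under unramified twists.)

The following elementary lemma is also in \cite[Lem.~6.2]{pas}.

\begin{lem}\label{flat}
Let $A$ be a non-zero quotient of $R$. Then $R^{\ver}\otimes_RA$ is flat over $A$, has dimension $\dim A+1$, and is reduced if $A$ is.
\end{lem}
\begin{proof}
With $v=x+y$ the ring is $A[[v]][x]/(x^2-vx+c)$, which is free of rank $2$ over $A[[v]]$. The discriminant $v^2-4c$ is a distinguished polynomial, hence a regular element. After inverting it the ring becomes \'etale over $A[[v]]$, which gives the last claim.
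\end{proof}

\begin{prop}\label{charts}
We have $R_1(\wt,\tau)[1/c]=R_2(\wt,\tau)[1/c]$ as quotients of $R[1/c]$, and
\begin{align*}
R^{\ver}(\wt,\tau)[1/y]&=\bigl(R^{\ver}\otimes_RR_1(\wt,\tau)\bigr)[1/y],\\
R^{\ver}(\wt,\tau)[1/x]&=\bigl(R^{\ver}\otimes_RR_2(\wt,\tau)\bigr)[1/x]
\end{align*}
as quotients of $R^{\ver}[1/y]$ and $R^{\ver}[1/x]$, respectively.
\end{prop}
\begin{proof}
By Lemma \ref{flat} all these rings are reduced and $\OO$-flat, so it is enough to compare their points. At a point with $y\ne0$, a diagonal matrix conjugates $\rho_{x,y}$ to $\rho_{c,1}$. At a point with $x\ne0$, a diagonal matrix conjugates it to $\rho_{1,c}$. In particular $\rho_{c,1}\cong\rho_{1,c}$ where $c\ne0$. The claims follow from Corollary \ref{nonsplit}.
\end{proof}

\begin{lem}\label{small}
The ring $R^{\ver}(\wt,\tau)/(\varpi,x,y)$ has dimension at most $n$.
\end{lem}
\begin{proof}
A point of $R^{\ver}(\wt,\tau)$ with $x=y=0$ carries a sum of characters $\psi_1\oplus\psi_2$. The type leaves finitely many possibilities for the restrictions of $\psi_1$ and $\psi_2$ to inertia. Once these are given, only the values on a Frobenius element remain, and they make up $n$ parameters. By Corollary \ref{red} such points therefore lie over a closed subset $Z\subset\Spec R/(c)$, which is a finite union of spectra of rings $\OO'[[u_1,\dots,u_n]]$ with $\OO'$ finite over $\OO$.

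By Proposition \ref{charts} all other points lie over $R_1(\wt,\tau)$ or $R_2(\wt,\tau)$. Since points are dense, the whole of $\Spec R^{\ver}(\wt,\tau)$ maps into
$$Z\cup\Spec R_1(\wt,\tau)\cup\Spec R_2(\wt,\tau).$$
The special fibre of this set has dimension at most $n$, and the ring in the statement is a quotient of $R/\varpi$.
\end{proof}

\section{The Breuil--M\'ezard conjecture}\label{sec_BM}

As in Emerton--Gee \cite{eg} we work with cycles. Let $\mathcal Z_j(A)$ be the free abelian group on the primes $\pp$ of $A$ with $\dim A/\pp=j$. A finitely generated module $Q$ of dimension at most $j$ has the cycle $z_j(Q)=\sum_\pp\ell(Q_\pp)\,\pp$. We write $e$ for the Hilbert--Samuel multiplicity, extended linearly to cycles, so that the multiplicity of $Q$ in dimension $j$ is $e(z_j(Q))$.

For a prime $\pp\ni\varpi$ of $R$ with $\dim R/\pp=n$, write
$$z_{n+1}(R^{\ver}/\pp R^{\ver})=\alpha_1(\pp)+\alpha_2(\pp),$$
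where $\alpha_2(\pp)$ collects the primes containing $y$, and $\alpha_1(\pp)$ the others. This defines homomorphisms $\alpha_i:\mathcal Z_n(R/\varpi)\to\mathcal Z_{n+1}(R^{\ver}/\varpi)$. Let $Q$ be a finitely generated $R/\varpi$-module of dimension at most $n$. Filtering $Q$ by modules of the form $R/\pp$ and using Lemma \ref{flat}, we get
\begin{equation}\label{pullback}
z_{n+1}(R^{\ver}\otimes_RQ)=\alpha_1(z_n(Q))+\alpha_2(z_n(Q)).
\end{equation}
If $c\in\pp$ then $R^{\ver}/\pp R^{\ver}=(R/\pp)[[x,y]]/(xy)$, so $\alpha_1(\pp)=(\pp,x)$ and $\alpha_2(\pp)=(\pp,y)$. Thus on the reducible locus $c=0$ each $\alpha_i$ preserves multiplicities, and together they form the map $\alpha$ of \cite[\S7]{pas}.

\begin{thm}\label{cycles}
For every type $(\wt,\tau)$,
$$z_{n+1}(R^{\ver}(\wt,\tau)/\varpi)=\alpha_1\bigl(z_n(R_1(\wt,\tau)/\varpi)\bigr)+\alpha_2\bigl(z_n(R_2(\wt,\tau)/\varpi)\bigr).$$
If one of the schemes $\Spec R_i(\wt,\tau)/\varpi$ lies in the reducible locus, then so does the other, and
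$$e(R^{\ver}(\wt,\tau)/\varpi)=e(R_1(\wt,\tau)/\varpi)+e(R_2(\wt,\tau)/\varpi).$$
\end{thm}
\begin{proof}
We compare the coefficients of a prime $\qq$ of dimension $n+1$. If $y\notin\qq$, only the $\alpha_1$ term contributes on the right. The coefficients then agree by \eqref{pullback} and Proposition \ref{charts} with $y$ inverted. If $y\in\qq$ and $x\notin\qq$, only the $\alpha_2$ term contributes, and we invert $x$ instead. If $x,y\in\qq$, the coefficient on the left is zero by Lemma \ref{small}. It is zero on the right because $R^{\ver}/(\pp,x,y)$ is a quotient of $R/\pp$.

The second assertion follows from $R_1(\wt,\tau)[1/c]=R_2(\wt,\tau)[1/c]$, and from the fact that the $\alpha_i$ preserve multiplicities on the reducible locus.
\end{proof}

Let $\sigma(\tau)$ be the representation of $\GL_2(\Zp)$ which Henniart \cite[Appendix]{bm} attaches to $\tau$, in its semi-stable or crystalline version according to the case. For an irreducible smooth $k$-representation $\sigma$ of $\GL_2(\Zp)$, let $m_\sigma(\wt,\tau)$ be the multiplicity of $\sigma$ in the reduction of $\sigma(\tau)\otimes\Sym^{b-a-1}L^2\otimes\det^a$. All we need to know is that $\sigma(\Eins\oplus\Eins)$ is trivial in the crystalline case. Below, ``all types'' includes both versions, and a prescribed determinant may depend on the type.

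\begin{thm}\label{BM}
Suppose that there are cycles $\mathcal C_{i,\sigma}\in\mathcal Z_n(R_i/\varpi)$ such that, for $i=1,2$ and all types,
$$z_n(R_i(\wt,\tau)/\varpi)=\sum_\sigma m_\sigma(\wt,\tau)\,\mathcal C_{i,\sigma}.$$
Then, for all types, $\Spec R_i(\wt,\tau)/\varpi$ lies in the reducible locus, and
\begin{align*}
z_{n+1}(R^{\ver}(\wt,\tau)/\varpi)&=\sum_\sigma m_\sigma(\wt,\tau)\bigl(\alpha_1(\mathcal C_{1,\sigma})+\alpha_2(\mathcal C_{2,\sigma})\bigr),\\
e(R^{\ver}(\wt,\tau)/\varpi)&=\sum_\sigma m_\sigma(\wt,\tau)\bigl(e(\mathcal C_{1,\sigma})+e(\mathcal C_{2,\sigma})\bigr).
\end{align*}
\end{thm}
\begin{proof}
The identity of cycles follows from Theorem \ref{cycles} by linearity. For the rest we use small weights, as in \cite[Thm.~7.3]{pas}. Write $\sigma=\Sym^rk^2\otimes\det^s$ with $0\le r\le p-1$. The hypothesis for the crystalline type $((s,s+r+1),\Eins\oplus\Eins)$ says that $\mathcal C_{i,\sigma}$ is the cycle of the special fibre of the corresponding quotient of $R_i$.

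By Berger--Li--Zhu \cite[\S4.1]{blz}, an absolutely irreducible $2$-dimensional crystalline representation of $G$ with weights $a<b\le a+p$ has absolutely irreducible reduction. So no point of this quotient is absolutely irreducible. At a point with $c\ne0$ the image of $E$ spans the full matrix algebra. Hence $c$ is zero in this quotient, and $\mathcal C_{i,\sigma}$ is supported on the reducible locus.

For any type, $R_i(\wt,\tau)/\varpi$ is zero or equidimensional of dimension $n$. Its spectrum is thus the support of its cycle, and lies in the reducible locus. The formula for $e$ now follows from the second part of Theorem \ref{cycles}.
\end{proof}

\end{document}
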